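\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\db}{\bar\partial}
\newcommand{\zb}{\bar\zeta}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{NSF with one equation: General Relativity as a single PDE for one real scalar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Einstein equations can be written as one local real PDE for one real scalar, whose level sets are null surfaces. A volume form eliminates the conformal factor, and no metricity condition is kept as a field equation. Metricity becomes a constraint on the Cauchy data, which the remaining equation propagates. This is proved exactly for solutions of Gevrey index below $3/2$, and to all orders in the Taylor expansion for smooth solutions.

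Conditions at null infinity can replace the constraint, to all orders in the asymptotic expansion or in perturbation theory.
\end{abstract}

\section{Introduction}

The Null Surface Formulation (NSF) of General Relativity \cite{KN,FKN} describes a spacetime $M$ by two functions on $M\times S^2$. The level sets of the first, $Z$, are null surfaces. The second, $\Omega$, is a conformal factor. One equation carries the dynamics. The others, called metricity conditions, ensure that the cones defined by $Z$ belong to a Lorentzian metric.

Bordcoch, Kozameh and Rojas \cite{BKR} reduced the system to three real equations of spin weight zero, two of which are metricity conditions. Both conditions are still field equations in the recent work of Kozameh and Depaola \cite{KD}. That work notes that the first condition and the dynamical equation determine the perturbation series, so that a solution of the full system must agree with this series. Scalar equations for the light cone cuts of a spacetime already known to be Lorentzian were derived by Kozameh, Newman and Iyer \cite{KNI} and by Mason \cite{Mason}. Metricity is not automatic for such equations, since the alternative cut equations examined in \cite{IKR} all violate it.

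The aim of this work is to remove both metricity conditions, and $\Omega$, from the field equations. We fix $\Omega$ algebraically by a volume form, as in unimodular gravity \cite{AF}. The dynamical equation then involves $Z$ alone, and it makes sense even when the cones are not quadrics. We prove that it forces them to remain quadrics if they start that way.

Several ingredients are known. Holland and Sparling \cite{HS} obtained the Raychaudhuri equation for general cones. Minguzzi \cite{Min} developed the description of a Finsler spacetime by its cones and a volume form. The osculating metric is a standard tool of Finsler geometry \cite{Shen}. Weighted estimates \cite{Hor} and Gevrey classes \cite{LO} are standard tools for uniqueness and for weakly hyperbolic systems. The new step is to show that the Raychaudhuri equation, together with regularity on the sphere, gives a closed system of transport equations for the failure of metricity.

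In Section 2 we introduce the equation, prove its equivalence with the Einstein equations, and explain why a constraint is needed. In Section 3 we impose the constraint at null infinity. We end with some comments on the scope of the results. The longer calculations are given in the appendices.

\section{NSF with one equation}

\subsection{The kinematical structure}

Let $M$ be a four-manifold with a volume form, and use coordinates in which this form is $\pm d^4x$. The only unknown is a smooth real function $Z(x,s)$ on $M\times S^2$. We write $Z_a=\partial Z/\partial x^a$ and $\partial_A=\partial/\partial s^A$, and define
\begin{equation}
N^a=\tfrac12\epsilon^{abcd}\epsilon^{AB}Z_b\,\partial_AZ_c\,\partial_BZ_d,\qquad
b_{AB}=N^a\partial_A\partial_BZ_a .
\end{equation}
We call $Z$ \emph{admissible} if $b_{AB}$ is definite. This open condition says that the covectors $dZ(x,s)$ sweep out a strictly convex cone at each $x$. We assume it throughout. Set
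\begin{equation}
\ell^a=\pm(\det b)^{-1/4}N^a,\qquad \gamma_{AB}=\ell^a\partial_A\partial_BZ_a, \label{ell}
\end{equation}
with the sign that makes $\gamma$ positive. A change of the coordinates $s^A$ multiplies $N$ by a Jacobian and $\det b$ by its fourth power. Hence $\ell^a$ has spin weight zero and $\gamma_{AB}$ is a tensor on the sphere.

We say that $Z$ is \emph{metric at $x$} if $g^{ab}Z_aZ_b=0$ there, for all $s$ and some $g^{ab}$ of signature $(+,-,-,-)$. We always normalize by $\det g^{ab}=-1$. We say that $Z$ is \emph{metric to order $j$} on a hypersurface $\Sigma=\{\phi=0\}$ if, near each point of $\Sigma$, some Lorentzian metric satisfies $g^{ab}Z_aZ_b=O(\phi^{j+1})$. For $j=1$ this means that the cones and their normal derivative come from a metric and its normal derivative.

\subsection{The field equation}

With a dot denoting $\ell^a\partial_a$ at fixed $s$, the field equation is
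\begin{equation}
\boxed{\ \RR[Z]\equiv\tfrac12(\ln\det\gamma)^{\cdot\cdot}
-\tfrac14\tr\left(\gamma^{-1}\dot\gamma\,\gamma^{-1}\dot\gamma\right)
=8\pi T^{ab}Z_aZ_b\ } \label{main}
\end{equation}
where $T^{ab}(x)$ is a smooth symmetric tensor, equal to zero in vacuum. Its meaning is given by the following lemma. Upper indices on a function of $(x,p)\in T^*M$ denote derivatives with respect to $p_a$.

\begin{lemma}\label{osc}
Let $H(x,p)$ be homogeneous of degree two in $p$. Suppose that, at $p=dZ$, $H=0$ and $H^{ab}$ has signature $(+,-,-,-)$. Then
\begin{equation}
\ell^a=|\det H^{bc}|^{-1/4}H^a. \label{norm}
\end{equation}
If moreover $\det H^{ab}=-1$ at $p=dZ$, then for each fixed $s$ we have $\RR=\hat R_{ab}\ell^a\ell^b$. Here $\hat R_{ab}$ is the Ricci tensor of the osculating metric $\hat g^{ab}(x)=H^{ab}(x,dZ(x,s))$.
\end{lemma}

\begin{proof}
Homogeneity and differentiation in $s$ give
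\[
H^aZ_a=H^a\partial_AZ_a=0,\qquad
H^a\partial_A\partial_BZ_a=-H^{ab}\partial_AZ_a\partial_BZ_b .
\]
Thus $H^a=\rho N^a$ with $\rho b_{AB}$ positive. Choose $w$ with $H^aw_a=1$. The Gram determinant of $H^{ab}$ on the four covectors $dZ,\partial_AdZ,w$ has absolute value $\rho^2\det b$. It also has absolute value $|\det H^{ab}|(N^aw_a)^2=|\det H^{ab}|\rho^{-2}$. This proves (\ref{norm}).

If $\det H^{ab}=-1$, the level sets of $Z$ are null for $\hat g$, with affine generator $\ell^a=\hat g^{ab}Z_b$. The functions $\partial_AZ$ are constant along the generators. In these coordinates the cross sections have metric $-\gamma^{-1}$, so the null Weingarten map is $W=-\frac12\dot\gamma\gamma^{-1}$. The Raychaudhuri equation $\hat R_{ab}\ell^a\ell^b=-(\tr W)^\cdot-\tr W^2$ gives the result.
\end{proof}

On an open set where $Z$ is metric we may take $H=\frac12g^{ab}p_ap_b$. Then $\ell^a=g^{ab}Z_b$, and (\ref{main}) says that $R^{ab}-8\pi T^{ab}$ vanishes on the null cone, that is,
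\begin{equation}
R^{ab}-\tfrac14Rg^{ab}=8\pi\left(T^{ab}-\tfrac14Tg^{ab}\right). \label{ein}
\end{equation}
For conserved $T^{ab}$ these are the Einstein equations, with the cosmological constant as a constant of integration. The relation $\ell^a=g^{ab}Z_b$ holds at every metric point and determines $g$ there. Hence the set of metric points is closed.

To compare with \cite{BKR}, use the coordinates $\theta^i=(Z,\eth Z,\bar\eth Z,R)$, where $R=\bar\eth\eth Z$, and put $\Lambda=\eth^2Z$ and $q=1-|\partial_R\Lambda|^2$. Then $\ell=\Omega^2\partial_R$, the dyad components of $\gamma$ are $\Omega^2(\partial_R\Lambda,1,\partial_R\bar\Lambda)$, and
\begin{gather}
\RR=2\Omega^3\left[\partial_R^2\Omega-\Omega\left(\frac{|\partial_R^2\Lambda|^2}{4q}
+\frac{3(\partial_Rq)^2}{8q^2}-\frac{\partial_R^2q}{4q}\right)\right],\\
\Omega^4=\text{const}\cdot q^{-1/2}\left|\det\partial_a\theta^i\right|. \label{Om}
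\end{gather}
So (\ref{main}) is the dynamical equation of \cite{BKR}, with $\Omega$ given by (\ref{Om}). Our main result is that the other two equations can be dropped.

Recall that $f$ is of Gevrey class $\sigma\geq1$ if $|\partial^\alpha f|\le c^{1+|\alpha|}(\alpha!)^\sigma$ on compact sets. For $\sigma=1$ these are the analytic functions. For $\sigma>1$ the class contains functions of compact support, so it allows sandwich waves, for example. The inverse function theorem and the solution of ODEs preserve each class \cite{Kom}.

\begin{theorem}\label{T1}
Let $Z$ be an admissible solution of (\ref{main}) that is metric to first order on a hypersurface $\Sigma$.
\begin{enumerate}
\item[(a)] $Z$ is metric to all orders on $\Sigma$.
\item[(b)] Suppose that $\Sigma$ is spacelike, and that $Z$ and the volume form are of Gevrey class $\sigma<3/2$. Then $Z$ is metric near $\Sigma$, and its metric satisfies (\ref{ein}). The same holds throughout any compact region $\{x\in M^+:\varphi(x)\le c\}$, where $M^+$ is a closed domain with boundary $\Sigma$ and $\varphi$ is a smooth function with $\ell^a\partial_a\varphi\ne0$ for all $(x,s)$.
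\end{enumerate}
Conversely, every smooth or Gevrey solution of (\ref{ein}), with its own volume form, comes locally from an admissible solution of (\ref{main}) of the same regularity.
\end{theorem}

\subsection{The non-metricity}

We first split the cones of $Z$ into a metric and a remainder. Let $Z$ be metric at $x_0$. Choose coordinates in which its cone there is $p_0=|\vec p\,|$, replacing $Z$ by $-Z$ if necessary. At $x_0$ the map from $s$ to the direction of the spatial part of $dZ$ is a local diffeomorphism of spheres, hence a diffeomorphism. So for $x$ near $x_0$ the cone is a graph $p_0=F(x,\vec p\,)$.

For a symmetric $g^{ab}(x)$ put
\begin{equation}
h(x,\vec p\,)=-\tfrac12g^{ab}p_ap_b\big|_{p_0=F(x,\vec p)} ,
\end{equation}
so that $H=\frac12g^{ab}p_ap_b+h$ vanishes on the cone of $Z$. We fix $g$ by $\det g^{ab}=-1$ and
\begin{equation}
\int_{|\vec p|=1}h\,Y_{lm}=0,\qquad l=0,1,2. \label{orth}
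\end{equation}
These are nine linear equations for $g^{ab}$. At $x_0$ they have rank nine, with the Minkowski metric spanning the kernel. They therefore determine a Lorentzian $g$ near $x_0$. Both $g$ and $h$ are as regular as $Z$.

If $g'^{ab}Z_aZ_b=O(\phi^{j+1})$, then $g'$ satisfies the nine equations to the same order, so it is proportional to $g$ to that order. Hence $Z$ is metric to order $j$ exactly when $h=O(\phi^{j+1})$. Likewise, $Z$ is metric at $x$ exactly when $h(x,\cdot)=0$.

From now on we regard $h$ as a function on the null cone of $g$, identifying covectors on the two cones that have the same spatial part. In an orthonormal frame for $g$ this cone is generated by
\[
l_a=\tfrac1{\sqrt2}\left(1+\zeta\zb,\ \zeta+\zb,\ -i(\zeta-\zb),\ 1-\zeta\zb\right).
\]
With $\partial=\partial/\partial\zeta$, the covectors $l$, $m=\partial l$, $\bar m=\db l$ and $n=\partial\db l$ form a null tetrad.

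Let $\mathcal O(j,j')$ denote the functions of a spinor $\pi$ that are homogeneous of degrees $(j,j')$ in $(\pi,\bar\pi)$, written in the chart $\pi=(1,\zeta)$. Thus $h\in\mathcal O(2,2)$. The operator $\partial^{j+1}:\mathcal O(j,j')\to\mathcal O(-j-2,j')$ is Lorentz invariant. On the round sphere it is a multiple of $\eth^{j+1}$ acting on spin weight $(j'-j)/2$ \cite{ET}. The conjugate statements hold for $\db$.

We need two facts, both read off from the expansion in spin weighted harmonics \cite{Gold}. First, on $\mathcal O(0,4)$ the operators $\partial$ and $\db^5$ both annihilate precisely the modes with $l=2$, and
\begin{equation}
\|\partial\psi\|_{H^4(S^2)}\le c\,\|\db^5\psi\|_{L^2(S^2)}. \label{e1}
\end{equation}
Second, the kernel of $\partial^3$ on $\mathcal O(2,2)$ consists of the quadratic forms in $p$. For $h$ satisfying (\ref{orth}),
\begin{equation}
\|h\|_{H^{j+3}(S^2)}\le c\,\|\partial^3h\|_{H^j(S^2)},\qquad j=3,4. \label{e2}
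\end{equation}
This holds at $x_0$, and by continuity of the coefficients it holds uniformly near $x_0$.

For a covector $k$ let $L=k_al^a$. This function is affine in $\zeta$ and in $\zb$ separately. Define
\begin{align}
E(k)&=L^2\partial\db-2LL_{\zb}\,\partial-2LL_\zeta\,\db+4L_\zeta L_{\zb},\label{E}\\
\Psi(k)&=L^2\partial^2-2LL_\zeta\,\partial+2L_\zeta^2 .
\end{align}
They map $\mathcal O(2,2)$ to $\mathcal O(2,2)$ and $\mathcal O(0,4)$ respectively. Both are Lorentz covariant, by (\ref{fib}) below and because $\Psi(k)=L^3\partial^2L^{-1}$.

Let $\nabla_a$ be the horizontal covariant derivative of $g$, and let $X=l^a\nabla_a$. We write $E(\nabla)$ and $\Psi(\nabla)$ for the operators obtained on replacing $k_ak_b$ by $\nabla_{(a}\nabla_{b)}$.

An \emph{angular operator} is a differential operator along the sphere, with coefficients smooth in $x$. The letter $\QQ$ denotes any finite sum of products of two derivatives of $h$, possibly of order zero, with smooth coefficients that may depend on $Z$.

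\begin{lemma}\label{exp}
For any admissible $Z$ that is metric at $x_0$, near $x_0$,
\begin{equation}
\RR-8\pi T^{ab}Z_aZ_b=(R^{ab}-8\pi T^{ab})p_ap_b-\tfrac12E(\nabla)h+\mathcal Ah+\QQ . \label{split}
\end{equation}
Here $R^{ab}$ is the Ricci tensor of $g$, and $\mathcal A$ is an angular operator of order at most two, with coefficients linear in $T^{ab}$ and in the curvature of $g$. In each term of $\QQ$ the two factors carry at most two $x$-derivatives in total.
\end{lemma}

The proof is in Appendix I.

\subsection{The transport equations}

The first term on the right of (\ref{split}) is unknown, but it is a quadratic form in $p$. We remove it with three identities:
\begin{align}
\partial\,\Psi(k)&=L^2\partial^3, \label{i1}\\
(L\db-4L_{\zb})\,\Psi(k)&=(L\partial-2L_\zeta)\,E(k), \label{i2}\\
\db^4(L\db-4L_{\zb})&=L\db^5. \label{i3}
\end{align}
The first and third follow from the Leibniz rule, since $\partial^2L=\db^2L=0$. For the second, write $h=Lz$ where $L\neq0$. Then $\Psi(k)h=L^3\partial^2z$ and $E(k)h=L^2Sz$, where
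\begin{equation}
S=L\partial\db-L_\zeta\db-L_{\zb}\partial+L_{\zeta\zb},\qquad
\partial S=(L\db-L_{\zb})\partial^2 . \label{S}
\end{equation}
Both sides of (\ref{i2}), applied to $h$, therefore equal $L^3\partial Sz$.

Combining (\ref{i2}) and (\ref{i3}) gives
\begin{equation}
L\,\db^5\Psi(k)h=\db^4(L\partial-2L_\zeta)E(k)h. \label{i4}
\end{equation}
If $E(k)h$ is a quadratic form, the right side vanishes, because $\db^4$ acts on a cubic polynomial in $\zb$. For real $k\ne0$ the function $L$ is nonzero on a dense set, so (\ref{e1}) and (\ref{i1}) then give $\partial^3h=0$. Thus, for $h$ satisfying (\ref{orth}) and real $k\neq0$,
\begin{equation}
E(k)h\ \text{is a quadratic form}\quad\Longrightarrow\quad h=0. \label{inj}
\end{equation}

In curved space the same identities give the following lemma, proved in Appendix II.

\begin{lemma}\label{tra}
Put $C=\partial^3h$, $\psi=\Psi(\nabla)h$ and $P=\db^5\psi$. Then
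\begin{equation}
X^2C=\partial\psi . \label{t1}
\end{equation}
If $Z$ solves (\ref{main}), then also
\begin{equation}
X(P-\mathcal Bh)=\mathcal B'h+\QQ . \label{t2}
\end{equation}
Here $\mathcal B$ is an angular operator of order at most seven. The operator $\mathcal B'$ is linear, of total order at most seven, with at most one $x$-derivative in each term.
\end{lemma}

This system is closed and has no source. Equation (\ref{t2}) transports $P$ along the rays, and $P$ controls $\partial\psi$ by (\ref{e1}). Equation (\ref{t1}) then transports $C$, and $C$ controls $h$ by (\ref{e2}). In Appendix III we turn this chain into a uniqueness statement.

\begin{lemma}\label{uc}
Let $g$ and $h$ be of Gevrey class $\sigma<3/2$, with $h$ satisfying (\ref{orth}) and (\ref{t2}). If $h$ vanishes on one side of a spacelike hypersurface through $x_0$, then $h$ vanishes near $x_0$.
\end{lemma}

\subsection{Propagation of metricity}

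We can now prove Theorem \ref{T1}.

For (a), suppose that $h=\phi^jh_j+O(\phi^{j+1})$ with $j\ge2$. The hypothesis gives this for $j=2$. Then $\QQ=O(\phi^{2j-2})$, and (\ref{split}) becomes
\[
\tfrac12j(j-1)\phi^{j-2}E(d\phi)h_j=(R^{ab}-8\pi T^{ab})p_ap_b+O(\phi^{j-1}).
\]
The coefficient of $\phi^{j-2}$ shows that $E(d\phi)h_j$ is a quadratic form. So $h_j=0$ by (\ref{inj}), and (a) follows by induction.

For (b), replace $h$ by zero on one side of $\Sigma$. By (a) the result is still of Gevrey class $\sigma$. It satisfies (\ref{orth}), and it satisfies (\ref{t2}) with the same coefficients. Lemma \ref{uc}, applied to each side in turn, gives $h=0$ near $\Sigma$.

Now let $K$ be the closure of the set of non-metric points in $M^+$, and suppose that $K$ meets $\{\varphi\le c\}$. Then $\varphi$ attains its minimum on $K$ at some $x_1\notin\Sigma$. Near $x_1$, $Z$ is metric where $\varphi<\varphi(x_1)$, and hence also at $x_1$. The level set of $\varphi$ is spacelike there, since $\ell^a\partial_a\varphi\ne0$ for every null direction. Lemma \ref{uc} gives $x_1\notin K$, a contradiction. Equation (\ref{ein}) follows from Lemma \ref{osc}.

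For the converse, solve the eikonal equation by characteristics, with data $Z=\vec s\cdot\vec x$, $|\vec s\,|=1$, on a spacelike coordinate slice. Near the slice, $dZ$ covers the sphere of null directions diffeomorphically, so $Z$ is admissible. Lemma \ref{osc} gives (\ref{main}). \qed

\subsection{Why a constraint is needed}

The function $Z=x^ap_a(s)$ has $\RR=0$ for any constant strictly convex cone. So the hypothesis on $\Sigma$ cannot be omitted. Nor can it be avoided by another choice of equation, if that equation is to have the correct linearization.

Write $Z=x^al_a+z$ on Minkowski space. Call $z$ a linearized vacuum solution if $-2Xz=\delta g^{ab}l_al_b$ for a trace-free $\delta g^{ab}(x)$ that solves the linearization of (\ref{ein}) with $T^{ab}=0$.

\begin{proposition}
No real scalar linear differential operator on $\mathbb R^4\times S^2$ that is invariant under translations and rotations has exactly the linearized vacuum solutions as its kernel.
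\end{proposition}

\begin{proof}
Invariant differential operators on $S^2$ are polynomials in the Laplacian. So on $z=f(t)Y_{lm}$ the operator acts as $D(l(l+1),d/dt)$ for a polynomial $D$. For $l\ge3$, $z$ is a linearized vacuum solution exactly when $f$ is constant. Thus $D(y,\xi)$ is a multiple of $\xi$ for infinitely many $y$, which forces $D=c(y)\xi$. For $l=2$ the kernel then has dimension one or infinity. But for $l=2$, $\delta g^{ij}$ is $f'(t)$ times a constant trace-free matrix. The vacuum equations read $f'''=0$, and their solution space has dimension three.
\end{proof}

\section{Asymptotic NSF}

The data of NSF are usually given at null infinity. We now show in two ways that metricity can be imposed there. In this section $T^{ab}=0$, and no Gevrey assumption is made.

\subsection{Peeling of the non-metricity}

Let $M$ have a boundary $\mathcal I=\{\Theta=0\}$ with $d\Theta\ne0$. Let the physical volume form be $\Theta^{-4}$ times one that is smooth and nonzero up to $\mathcal I$. We take a family $Z$ that is smooth and admissible up to $\mathcal I$. This describes a cone field with a smooth conformal boundary. It is not the light cone cut function, which degenerates at $\mathcal I$.

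\begin{theorem}
Suppose that $\RR[Z]=0$ in the interior and that $Z$ is metric on $\mathcal I$. Then $Z$ is metric to second order on $\mathcal I$. If it is metric to third order, it is metric to all orders. In the analytic case it then defines an Einstein metric near $\mathcal I$.
\end{theorem}

\begin{proof}
Use tildes for quantities built with the smooth volume form, and use that form to define $g$ and $h$. From (\ref{ell}), $\ell=\Theta^2\tilde\ell$ and $\gamma=\Theta^2\tilde\gamma$. Substitution in (\ref{main}) gives
\begin{equation}
\Theta\tilde\RR+2\,\tilde\ell(\tilde\ell\,\Theta)=0. \label{conf}
\end{equation}
In the notation of Appendix I, $\tilde\ell$ acts on functions of $(x,dZ)$ as $(p^a+\hat h^a)\nabla_a-(\nabla_a\hat h)\,\partial/\partial p_a$, by (\ref{Up}). Hence, with $k=d\Theta$,
\[
\tilde\ell(\tilde\ell\,\Theta)=p^ap^b\nabla_ak_b+2p^af^b\nabla_ak_b+k_ap^b\nabla_bf^a-k^a\nabla_af+\QQ ,
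\]
where each term of $\QQ$ has at most one $x$-derivative.

Let $h=\Theta^jh_j+O(\Theta^{j+1})$ with $j\ge1$. By (\ref{fib}), the third and fourth terms add up to $\frac12j\Theta^{j-1}E(k)h_j+O(\Theta^j)$. Using Lemma \ref{exp} for $\tilde\RR$, equation (\ref{conf}) becomes
\[
\tfrac12j(j-3)\,\Theta^{j-1}E(k)h_j=\text{a quadratic form}+O(\Theta^j).
\]
The implication (\ref{inj}) holds for every real $k\neq0$, including null $k$. So $h_j=0$ unless $j=3$, and the theorem follows by induction.
\end{proof}

\subsection{Perturbative solutions and free data}

Let $Z$ depend smoothly on a parameter $\lambda$, with $Z=x^al_a$ at $\lambda=0$. The volume form may also depend on $\lambda$, reducing to $d^4x$ at $\lambda=0$. We work on an open subset of Minkowski space that contains the future null rays from each of its points. The construction of Section 2.3 defines Taylor coefficients $h\sim\sum_{j\ge1}\lambda^jh_j$.

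We call $Z$ \emph{asymptotically metric to order $N$} if, for each $j\le N$, $C_j=\partial^3h_j$ tends to zero along every future ray $r\mapsto(x+rl(\zeta),\zeta)$, together with its derivatives of order at most two in $x$ and four on the sphere.

\begin{theorem}
If $\RR[Z]=O(\lambda^{N+1})$ and $Z$ is asymptotically metric to order $N$, then $h=O(\lambda^{N+1})$, and $g$ satisfies (\ref{ein}) up to $O(\lambda^{N+1})$.
\end{theorem}

\begin{proof}
Let $h_j$ be the first nonzero coefficient, and suppose that $j\le N$. In (\ref{split}), $\mathcal Ah=O(\lambda^{j+1})$ and $\QQ=O(\lambda^{2j})$. So $E(\nabla)h_j$ is a quadratic form, with $\nabla$ the flat derivative. Flat derivatives commute, so (\ref{i1}) and (\ref{i4}) give
\[
X^2C_j=\partial\psi_j,\qquad XP_j=0 .
\]
The coefficients of $\Psi$ have degree at most two in $\zb$. Hence at least three of the five derivatives in $P_j=\db^5\Psi(\nabla)h_j$ fall on $h_j$, and $P_j$ is a combination of derivatives of $\bar C_j$ of the orders listed above. Being constant along the rays and tending to zero, $P_j$ vanishes.

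Then (\ref{e1}) gives $X^2C_j=0$. So $C_j$ is affine along each ray and must vanish. By (\ref{e2}), $h_j=0$, a contradiction. The last assertion now follows from (\ref{split}).
\end{proof}

The radiation data appear as constants of integration. At first order, keep $g$ flat and put $Z=x^al_a+\lambda z$, so that $h=-\lambda Xz$. This is allowed because the proof of (\ref{split}) does not use (\ref{orth}). The field equation becomes $X^2Sz=0$, where $k$ is replaced by the flat derivative in $S$. If $Sz$ tends to zero along the rays, then $Sz=0$. From (\ref{S}), $\db\partial S=X\db^2\partial^2$, so $\bar\eth^2\eth^2z$ is constant along the rays. Giving it the value $\bar\eth^2\sigma_B+\eth^2\bar\sigma_B$, with $\sigma_B$ the Bondi shear, yields the first order cut equation of \cite{BKR}.

\section{Summary and Conclusions}

The three real field equations of \cite{BKR} have been replaced by the single equation (\ref{main}) for the single scalar $Z$. The conformal factor is the explicit expression (\ref{Om}). Metricity has the same status as the constraints of the Cauchy problem, since it is imposed on the data and then holds as a consequence of the field equation.

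The result can also be read as a rigidity theorem for the theories of \cite{HS,Min}, in which light cones need not be quadrics. In the class of solutions considered, a source quadratic in the momentum cannot deform initially Lorentzian cones into Finslerian ones.

Some limits should be stated. The analysis is four-dimensional and applies where $Z$ is smooth and admissible, so it excludes caustics. It does not prove the existence of a spacetime with prescribed Bondi data. For smooth solutions outside the Gevrey classes $\sigma<3/2$, metricity is obtained only to all orders in the three expansions considered. Whether Lemma \ref{uc} holds for all smooth $h$ remains open.

\appendix
\section*{Appendix I}

Here we prove Lemma \ref{exp}. The sign $\simeq$ means equality up to a remainder $\QQ$ with at most two $x$-derivatives in each term. Indices are moved with $g$.

Put $\hat H=|\det H^{ab}|^{-1/4}H$ and write $\hat H=\frac12g^{ab}p_ap_b+\hat h$. By (\ref{norm}), $\hat H^a=\ell^a$ at $p=dZ$. Applying (\ref{norm}) to $\hat H$ then shows that $\det\hat H^{ab}=-1$ there. The part of $\hat h$ linear in $h$ is
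\[
f=h-\tfrac18(g_{ab}h^{ab})\,g^{cd}p_cp_d .
\]
On the cone of $g$ it satisfies $f=h$ and $g_{ab}f^{ab}=0$.

Fix $s$, set $p=dZ$, and let $U_{ab}$ be the covariant Hessian of $Z$. The covariant derivative of a field evaluated at $p=dZ$ is $D_a=\nabla_a+U_{ab}\,\partial/\partial p_b$. Differentiating $\hat H(x,dZ)=0$ gives
\begin{equation}
U_{ab}(p^b+\hat h^b)=-\nabla_a\hat h . \label{Up}
\end{equation}

The osculating metric is $g^{ab}+K^{ab}$ with $K^{ab}=\hat h^{ab}(x,dZ)$. Both metrics have determinant $-1$, so $g_{ab}K^{ab}$ is quadratic in $K$. Lemma \ref{osc} and the formula for the linearized Ricci tensor give
\begin{equation}
\RR\simeq R_{ab}p^ap^b+2R_{ab}p^a\hat h^b+\tfrac12p_ap_bD^cD_cK^{ab}-p^ap_bD_cD_aK^{bc}. \label{lin}
\end{equation}
The neglected terms have the stated form because the Ricci tensor is linear in second derivatives and quadratic in first derivatives.

Homogeneity gives $p_b\hat h^{ab}=\hat h^a$ and $p_b\hat h^{abd}=0$. Therefore
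\[
p_bD_cK^{ab}=\nabla_c\hat h^a,\qquad
p_ap_bD_cK^{ab}=2\nabla_c\hat h,\qquad
p^ap_bD_aK^{bc}=p^a\nabla_a\hat h^c .
\]
Take the divergence of the last two relations, using $D_ap_b=U_{ab}$. In the first, the term $2U^c{}_a\nabla_c\hat h^a$ occurs on both sides. In the second, the same is true of $U_c{}^a\nabla_a\hat h^c+U_{bc}p^a\nabla_a\hat h^{bc}$. What remains is
\begin{align*}
p_ap_bD^cD_cK^{ab}&=2\nabla^c\nabla_c\hat h,\\
p^ap_bD_cD_aK^{bc}&=p^a\nabla_c\nabla_a\hat h^c-U_{bc}\,p^aU_{ad}\,\hat h^{bcd}.
\end{align*}
The last term is quadratic by (\ref{Up}). Hence (\ref{lin}) becomes
\begin{equation}
\RR\simeq R_{ab}p^ap^b+2R_{ab}p^af^b+\nabla^c\nabla_cf-p^a\nabla_c\nabla_af^c . \label{lin2}
\end{equation}

We now move $p$ to the cone of $g$, which changes $p_0$ by $h/p^0+O(h^2)$. In the terms linear in $h$ this contributes to $\QQ$. In $(R^{ab}-8\pi T^{ab})p_ap_b$ it contributes a term of order zero to $\mathcal A$, and a term to $\QQ$.

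At $p=l$, the condition $g_{ab}f^{ab}=0$ reads $f^{ab}m_a\bar m_b=f^{ab}l_an_b=f^an_a$. Differentiating $h=f(l(\zeta))$ gives
\[
f^al_a=2h,\qquad f^am_a=\partial h,\qquad
f^an_a=f^{ab}m_a\bar m_b=\tfrac12\partial\db h,\qquad f^{ab}m_am_b=\partial^2h .
\]
Since $g^{ab}=2l^{(a}n^{b)}-2m^{(a}\bar m^{b)}$, for any covector $k$ we have
\[
k_cf^c=2L_{\zeta\zb}h+\tfrac12L\partial\db h-L_{\zb}\partial h-L_\zeta\db h,\qquad
k^ck_c=2LL_{\zeta\zb}-2L_\zeta L_{\zb}.
\]
Comparison with (\ref{E}) yields
\begin{equation}
k^ck_c\,f-(k_ap^a)\,k_cf^c=-\tfrac12E(k)h . \label{fib}
\end{equation}

Horizontal derivatives are tangent to the cone and commute with $\partial/\partial p_a$. So (\ref{fib}) applies to each component of $\nabla_{(a}\nabla_{b)}f$, and the last two terms of (\ref{lin2}) equal
\[
-\tfrac12E(\nabla)h-\tfrac12p^a[\nabla_c,\nabla_a]f^c .
\]
The commutator is a combination of $R_{ab}p^af^b$ and $R_{cadb}p^ap^bf^{cd}$. The tensor $R_{cadb}p^ap^b$ is orthogonal to $p$ in both free indices, so only the contractions of $f^{cd}$ with $l,m,\bar m$ occur. By the formulas above, these and $f^b$ involve at most two angular derivatives of $h$. This proves (\ref{split}).

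\section*{Appendix II}

Here we prove Lemma \ref{tra}. The connection acts on each $\mathcal O(j,j')$ through the Lorentz algebra, so $\nabla$ commutes with Lorentz covariant operators. Polarizing (\ref{i1}) gives $\partial\psi=l^al^b\nabla_a\nabla_bC=X^2C$, which is (\ref{t1}).

Write $E(k)=k_bk_cE^{bc}$ and $\Psi(k)=k_bk_c\Psi^{bc}$ with symmetric coefficients, and set
\[
V^{abc}=(l^a\db-4\bar m^a)\Psi^{bc}-(l^a\partial-2m^a)E^{bc}.
\]
The two first order factors are covariant, since they are Jacobians with $l^a$ in $\bar\pi$ and in $\pi$ respectively. The third order terms of $V^{abc}$ cancel, and
\[
V^{abc}=4J^{abc}(\bar m)\,\partial^2-2J^{abc}(m)\,\partial\db+\text{terms of order at most one},
\]
where $J^{abc}(v)=l^al^{(b}v^{c)}-v^al^bl^c$.

By (\ref{i2}), $V^{(abc)}=0$. So $V^{abc}\nabla_a\nabla_b\nabla_ch$ involves only $\nabla_a[\nabla_b,\nabla_c]h$ and $[\nabla_a,\nabla_b]\nabla_ch$. Each commutator is a first order angular operator with curvature coefficients. For the leading part,
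\[
J^{abc}(v)\nabla_a\nabla_b\nabla_c
=\tfrac12l^al^bv^c\,\nabla_a[\nabla_b,\nabla_c]+l^av^bl^c\,[\nabla_a,\nabla_b]\nabla_c .
\]
In both terms the surviving derivative is contracted with $l$. If $\mathcal D_j$ denotes any angular operator of order at most $j$, it follows that
\begin{equation}
V^{abc}\nabla_a\nabla_b\nabla_ch=l^a\mathcal D_3\nabla_ah+\mathcal D_2^a\nabla_ah+\mathcal D_3h . \label{V}
\end{equation}
The expression $(l^a\partial-2m^a)\nabla_a(\mathcal Ah)$ has the same form.

Now apply $\db^4(l^a\partial-2m^a)\nabla_a$ to (\ref{split}). The left side is zero, and the quadratic form is annihilated. By (\ref{V}) and (\ref{i3}) we obtain
\[
XP=l^a\mathcal D_7\nabla_ah+\mathcal D_6^a\nabla_ah+\mathcal D_7h+\QQ .
\]
The first term equals $X(\mathcal D_7h)$ up to terms of total order at most seven with at most one $x$-derivative. Patching these operators $\mathcal D_7$ with a partition of unity on the sphere defines $\mathcal B$ and gives (\ref{t2}).

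\section*{Appendix III}

Here we prove Lemma \ref{uc}. We may assume that $\sigma>1$. Take coordinates centred at $x_0$, with $dx^0$ normal to the hypersurface there and $h$ supported in $x^0\ge-c|\vec x|^2$. Use $t=x^0+(c+1)|\vec x|^2$ as the time coordinate. Then $dt$ is timelike near $x_0$, and $h$ is supported in $t\ge|\vec x|^2$.

Fix a small $t_0<1$ and a Gevrey cutoff $\chi(t)$ equal to $1$ for $t\le t_0$ and to $0$ for $t\ge2t_0$. The function $u=\chi h$ has compact support and satisfies (\ref{orth}). Let $C,\psi,P$ now be built from $u$. Then (\ref{t1}) holds. With its coefficients held fixed, (\ref{t2}) holds for $u$ up to a smooth term supported in $t\geq t_0$.

For large $\tau$ define
\[
\|v\|_j^2=\int e^{-2\tau t}\,\|v(x,\cdot)\|^2_{H^j(S^2)}\,d^4x,\qquad \mu=\tau^{\sigma-1}.
\]
We write $a\lesssim b$ if $a\le cb+c\tau^Ne^{-\tau t_0}$, with $c$ and $N$ independent of $\tau$. The constants may depend on $u$.

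\medskip
\emph{Derivatives.} Let $v$ be of Gevrey class $\sigma$, with compact support in $t\geq0$ and in one chart. Let $\partial_y$ be any of the six coordinate derivatives. The function $w=e^{-\tau t}v$ satisfies $\|\partial_y^jw\|_{L^2}\le c(\tau+cj^\sigma)^j$ for all $j$. Plancherel's theorem and the inequality $|\xi|\le\kappa+\kappa^{1-j}|\xi|^j$ give
\[
\|\partial_yw\|_{L^2}\le\kappa\|w\|_{L^2}+\kappa^{1-j}\|\partial_y^jw\|_{L^2}.
\]
Choose $j=\lceil\tau\rceil$ and $\kappa=e(\tau+cj^\sigma)$. The last term is then $O(\tau^\sigma e^{-\tau})$, so
\begin{equation}
\|\partial_yv\|_0\lesssim\tau^\sigma\|v\|_0 . \label{gev}
\end{equation}
With a Gevrey partition of unity on the sphere, this applies to $u$, $C$, $XC$ and all their derivatives.

\medskip
\emph{Transport.} The operator $X$ is a real vector field plus a term of order zero, and $|Xt|$ is bounded below. Integrating $e^{-2\tau t}\,\mathrm{Re}(\bar vXv)$ by parts gives
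\begin{equation}
\|v\|_0\le c\,\tau^{-1}\|Xv\|_0 \label{car}
\end{equation}
for compactly supported $v$.

The commutator of $X$ with $j$ angular derivatives has total order $j$ and contains at most one $x$-derivative. Hence
\[
\tau\|v\|_j\lesssim\|Xv\|_j+\|v\|_j+\|\partial_xv\|_{j-1}.
\]
For $v=C$ or $v=XC$, (\ref{gev}) then gives $\|v\|_j\lesssim\tau^{-1}\|Xv\|_j+\mu\|v\|_{j-1}$. By induction, $\|v\|_j\lesssim\tau^{-1}\sum_{i\le j}\mu^{j-i}\|Xv\|_i$. Using this twice,
\begin{equation}
\|C\|_4+\mu\|C\|_3\lesssim\tau^{-2}\mu^4\|X^2C\|_4 . \label{CC}
\end{equation}

\medskip
\emph{Quadratic terms.} Let $w_1,w_2$ be derivatives of $u$, of order at most $d$. Choose a smooth $\varrho$ supported in $[1,2]$, with integral one and vanishing moments of orders $1,\dots,\nu-1$. Put
\[
w_1^r(t)=\int w_1(t-ry)\varrho(y)\,dy,
\]
with the other variables fixed. Taylor's formula gives $|w_1-w_1^r|\le cr^\nu$. Since $w_1^r$ samples only earlier times, $\|w_1^r\|_0\le ce^{-\tau r}\|w_1\|_0$. As $w_2$ is bounded,
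\[
\|w_1w_2\|_0\le ce^{-\tau r}\|w_1\|_0+cr^\nu\|w_2\|_0 .
\]
By (\ref{gev}), $\|w_i\|_0\lesssim\tau^{\sigma d}\|u\|_0$. Taking $r=\tau^{-1/2}$ and $\nu\ge2\sigma d$ gives
\begin{equation}
\|\QQ\|_0\lesssim\|u\|_0 . \label{quad}
\end{equation}

\medskip
\emph{Conclusion.} Put $Y=\|u\|_7+\mu\|u\|_6$. Apply (\ref{car}) to $P-\mathcal Bu$, and use (\ref{t2}), (\ref{gev}) and (\ref{quad}). This gives
\[
\|P\|_0\lesssim\|u\|_7+\tau^{-1}\left(\|u\|_7+\tau^\sigma\|u\|_6\right)\lesssim Y .
\]
On the other hand, (\ref{e2}), (\ref{CC}), (\ref{t1}) and (\ref{e1}) give
\[
Y\lesssim\|C\|_4+\mu\|C\|_3\lesssim\tau^{-2}\mu^4\|\partial\psi\|_4\lesssim\tau^{4\sigma-6}\|P\|_0 .
\]
Thus $Y\lesssim\tau^{4\sigma-6}Y$. For $\sigma<3/2$ the factor tends to zero, so $Y=O(\tau^Ne^{-\tau t_0})$. Letting $\tau\to\infty$ shows that $u=0$ for $t<t_0$. Hence $h$ vanishes near $x_0$.

\end{document}
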